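\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\PT}{P_{\mathbb{T}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Sharp disentanglement for the TASEP on trees]{Sharp disentanglement for the TASEP\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

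\begin{abstract}
Consider the totally asymmetric simple exclusion process (TASEP) on an initially empty Galton--Watson tree which is fed at the root. Let $H_n$ be the first generation in which the first $n$ particles visit distinct sites. Gantert, Georgiou and Schmid bounded $H_n$ by $O(\log n)$ for exponentially decaying rates, and by $O(n)$ for constant rates. We prove that $H_n$ has order $\log n$ whenever the rates are comparable to a non-increasing function of the generation, at any speed of decay. We find the almost sure limit of $H_n/\log n$ for constant and subexponentially decaying rates on Galton--Watson trees, and for exponentially decaying rates on regular trees, where it has three regimes. For inhomogeneous rates we show that $H_n$ can be linear in $n$, which answers a question of the same authors in the negative.
\end{abstract}
\maketitle

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles move along the edges of a directed graph at the rings of independent Poisson clocks, and any move onto an occupied site is cancelled. On the integers, this is a basic model of traffic; see \cite{Lig}. On a rooted tree with particles injected at the root, it describes transport through a branching network. The latter version appears in the physics literature \cite{BM,MWE} and was studied rigorously by Gantert, Georgiou and Schmid \cite{GGS}.

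Two particles which choose different branches never meet again. Once the first $n$ particles are on $n$ different branches, they therefore move as independent random walks. The disentanglement theorem of \cite{GGS} bounds the generation where this happens, and the current estimates of that paper rest on it. The difficulty is that exclusion acts in two ways. A particle on a given path pushes its successors off the path, while a particle next to the path keeps them on it. In this article we control the second effect by electrical networks, and we determine the generation of disentanglement to first order.

\subsection{Model and results}

\subsubsection{TASEP on trees}
Let $\T$ be a Galton--Watson tree with root $o$, law $\GW$ and offspring distribution $(p_j)$. As in \cite{GGS}, we assume that
\[
p_0=0\qquad\text{and}\qquad \mathfrak m:=\sum_j jp_j\in(1,\infty).
\]
We write $|x|$ for the distance from $o$ to $x$, $\cZ_\ell:=\{x:|x|=\ell\}$ for the $\ell^{\rm th}$ generation, and $\T_x$ for the subtree rooted at $x$. The \textbf{regular tree} is the case $p_b=1$ for some $b\ge2$; in the notation of \cite{GGS}, $b=d-1$.

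The tree is empty at time $0$. A particle enters the root at rate $\lambda>0$ if the root is vacant. A particle at $x$ jumps to a child $y$ at rate $r_{x,y}>0$ if $y$ is vacant. The rates may depend on the tree and are bounded from above. We set $r_x:=\sum_yr_{x,y}$, let $\PT$ be the law of the process on $\T$, and put $\mathbb P=\GW\times\PT$. Particles are labeled in their order of entrance, and
\[
H_n:=\inf\{\ell:\text{ the particles $1,\dots,n$ visit distinct sites of }\cZ_\ell\}.
\]

\subsubsection{Conditions on rates}
Let $r^{\min}_\ell$ and $r^{\max}_\ell$ be the smallest and the largest rate of an edge from $\cZ_\ell$ to $\cZ_{\ell+1}$, and define
\[
s_\ell:=\min_{k\le\ell}r_k^{\min},\qquad K_\ell:=\max_{k\le\ell}\frac{r_k^{\max}}{s_k}.
\]
The following conditions are understood for $\GW$-almost every tree. The first one is taken from \cite{GGS}.

\begin{assumption}[Uniform ellipticity (UE)]
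There is an $\e\in(0,1]$ with $r_{x,y}\ge\e r_{x,y'}$ whenever $y,y'$ are children of $x$.
\end{assumption}

\begin{assumption}[Bounded inhomogeneity (BI)]
We have $\sup_\ell K_\ell<\infty$.
\end{assumption}

\begin{assumption}[Sublinear inhomogeneity (SI)]
We have $K_\ell\log(\ell/s_\ell)=o(\ell)$ as $\ell\to\infty$.
\end{assumption}

Condition (BI) says that $r_{x,y}$ is within a constant factor of a non-increasing function of $|x|$, which may decay at any speed. Condition (SI) requires subexponential decay, but allows unbounded ratios within a generation.

The disentanglement theorem \cite[Theorem 1.5]{GGS} assumes (UE) and that $r^{\min}_\ell$ decays at most exponentially. Its bound on $H_n$ has order $\log n+\min(\mathcal D_n,n)$, where $\mathcal D_n$ is the generation beyond which all rates are below $n^{-2-c}\log^{-3}n$, for a certain $c>0$. This is logarithmic for exponentially decaying rates, a power of $n$ for polynomially decaying rates, and linear for constant rates. Our first result gives the correct order at every speed of decay.

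\begin{theorem}[Logarithmic disentanglement]\label{thm:log}
Assume {\rm(UE)} and one of {\rm(BI)} and {\rm(SI)}. Then $\mathbb P$-almost surely
\[
\frac1{\log\mathfrak m}\le\liminf_{n\to\infty}\frac{H_n}{\log n}\le\limsup_{n\to\infty}\frac{H_n}{\log n}<\infty .
\]
\end{theorem}

If the edges leaving a site have equal rates, we identify the limit under (SI). Set
\[
\psi(\theta):=\sum_jp_j\,j^{1-\theta},\qquad c_{\GW}:=\inf_{1<\theta\le2}\frac{\theta}{-\log\psi(\theta)} .
\]
On the regular tree, $c_{\GW}=2/\log b$.

\begin{theorem}[The constant for slowly decaying rates]\label{thm:const}
Assume {\rm(SI)}, and {\rm(UE)} with $\e=1$. Then $H_n/\log n\to c_{\GW}$ holds $\mathbb P$-almost surely.
\end{theorem}

Some restriction on the inhomogeneity is necessary: under the hypotheses of \cite{GGS} alone, the linear order can be attained.

\begin{theorem}[Linear entanglement]\label{thm:linear}
Let $b\ge2$, $\lambda>0$ and $p>1$. There are $\kappa>0$ and rates on the regular tree which satisfy {\rm(UE)} with $\e=1$ and
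\begin{equation}\label{eq:poly}
\kappa(|x|+1)^{-p}\le r_{x,y}\le1,
\end{equation}
such that $\PT(H_n>\fl{n/(4b)})\ge1-e^{-cn}$ for some $c>0$ and all large $n$.
\end{theorem}

\begin{remark}
For $p<1$, all rates with \eqref{eq:poly} satisfy (SI). Hence $p=1$ is the exact threshold for the exponent. It is asked in \cite[Section 7]{GGS} whether $n$ particles are always at least as likely to be disentangled in a given generation as $n$ independent walks. In the setting of Theorem \ref{thm:linear}, the walks are uniform on $\cZ_\ell$, so they are disentangled there with probability at least $1-n^2b^{-\ell}$. The answer is therefore negative.
\end{remark}

\subsubsection{Regular trees}
For exponentially decaying rates, exclusion can change the constant. Fix $a>1$ and consider the birth-and-death chain which moves from $g\ge2$ to $g+1$ with probability $1/(1+a^g)$, and to $g-1$ otherwise. Let $G_g(\zeta)$ be the generating function of the number of downward steps it takes to get from $g$ to $g-1$. A first step decomposition gives the continued fraction
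\begin{equation}\label{eq:cf}
G_g(\zeta)=\frac{\zeta}{\big(1+a^{-g}-a^{-g}G_{g+1}(\zeta)\big)_+}.
\end{equation}
We will see that $G_2(\zeta)=1+a(b-1)/b$ has a unique solution $\zeta_*=\zeta_*(a,b)>1$.

\begin{theorem}[Disentanglement on regular trees]\label{thm:reg}
Consider the regular tree with $r_{x,y}=r_{|x|}$, for an arbitrary bounded positive sequence $(r_\ell)$.
\begin{enumerate}
\item[(i)] Almost surely, $\limsup_n H_n/\log n\le2/\log b$.
\item[(ii)] Suppose that $r_\ell/r_{\ell+1}\to a\in(1,\infty)$, and let $\alpha:=\min(\max(a,\sqrt b),b)$. Then almost surely
\begin{equation}\label{eq:reglimit}
\lim_{n\to\infty}\frac{H_n}{\log n}=\frac1{\log\alpha}+\frac{2-\log_\alpha b}{\log(b\zeta_*)} .
\end{equation}
\end{enumerate}
\end{theorem}

The limit equals $2/\log b$ for $a\le\sqrt b$ and is strictly smaller for $a>\sqrt b$. Its form changes again at $a=b$.

\begin{example}
For the four examples of \cite{GGS} on the regular tree, we obtain the following almost sure asymptotics.
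\begin{enumerate}
\item[(C)] For $r_\ell=1$, we have $H_n\sim2\log_bn$. The earlier bound was linear.
\item[(E)] For $r_\ell=b^{-\ell-1}$, we have $H_n/\log n\to1/\log b+1/\log(b\zeta_*(b,b))$. For $b=2$ one finds $\zeta_*\approx1.616$, so the limit is about $2.3$. The earlier bound was about $11.5$.
\item[(S)] For $r_\ell=b^{-\ell-1}g(\ell)$ with $g\to0$, part (i) applies. If $g(\ell)/g(\ell+1)\to\gamma<\infty$, the limit is as in (E) with $\zeta_*(\gamma b,b)$.
\item[(P)] For $r_\ell=(\ell+1)^{-p}$ with $p>0$, we have $H_n\sim2\log_bn$. The earlier bound was a power of $n$.
\end{enumerate}
\end{example}

\subsection{Independent walks and earlier work}
For independent walks, $H_n$ is the height of a random trie. Its asymptotics are classical on regular trees \cite{Pit}. They were studied for multiplicative cascades by Bertoin \cite{Ber} and Joseph \cite{Jos}, where constants of the form $c_{\GW}$ appear. Theorem \ref{thm:const} thus says that, to first order, exclusion has no effect. We follow the branching random walk approach of these papers in Lemma \ref{lem:walks}.

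Three ideas come from \cite[Section 2]{GGS}: bounding a waiting time by the travel time of a hole, noting that a particle next to a path can hold a given successor on it only once, and counting the particles on a path when the $n^{\rm th}$ particle enters. They are used in Lemma \ref{lem:time}, Lemma \ref{lem:pair} and Proposition \ref{pro:general}. Our main new tool is Lemma \ref{lem:thin}. It shows that a particle which leaves a path holds on average only boundedly many others on it, so the traffic along a path decays geometrically.

\subsection{Outline of the paper}
Section \ref{sec:tools} contains the estimates along a single path. We prove Theorems \ref{thm:log}, \ref{thm:const}, \ref{thm:reg} and \ref{thm:linear} in Sections \ref{sec:log}, \ref{sec:const}, \ref{sec:reg} and \ref{sec:linear}, respectively. Section \ref{sec:open} lists the cases which remain open.

\section{The traffic along a path}\label{sec:tools}

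Unless stated otherwise, constants may depend on the tree, the rates and $\lambda$, and $n$ is large. We write \textbf{whp} for ``with $\PT$-probability at least $1-n^{-c}$ for some $c>0$''. Since $H_n$ is non-decreasing, an asymptotic bound on $H_n/\log n$ holds almost surely once it holds whp along the powers of two.

\subsection{Truncation and waiting times}
We construct the process from Poisson clocks on the edges and at the reservoir. Particles pass each site in the order of their labels, so they are only obstructed by smaller labels. We may therefore close the reservoir at the entrance time $\tau_n$ of particle $n$. For a set $I$ of labels, $N_x(I)$ is the number of particles in $I$ which ever visit $x$, and $N_x:=N_x(\{1,\dots,n\})$.

In the \textbf{$L$-truncated process}, the sites of $\cZ_L$ are sinks. They absorb any number of particles and always count as vacant. When run with the same clocks, the two processes agree up to generation $L$ until a sink receives its second particle. Consequently, if $H_n\le L$ holds whp in the truncated process, then all whp statements about it transfer to the original process. Lemma \ref{lem:time} and Lemma \ref{lem:pair} below hold for both processes.

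\begin{lemma}\label{lem:time}
{\rm(a)} Suppose that at a stopping time a particle sits at $x$, and some $y\in\T_x$ with $|y|\le\ell$ is vacant. Given the past, the time until the particle jumps is dominated by a sum of $\ell$ independent exponential variables of rate $s_\ell$.

{\rm(b)} Suppose that whenever the root is occupied, jumps into the generations $1,\dots,\ell$ occur at total rate at least $\rho$. Then $\tau_n\le2n(\ell+1)/\min(\lambda,\rho)$ with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{proof}
For (a), consider the initial run of occupied sites on the path from $x$ to $y$. Its length is at most $\ell$. Until $x$ is vacated, the length cannot increase, and it decreases at rate at least $s_\ell$. For (b), jumps into the generations $0,\dots,\ell$ occur at rate at least $\min(\lambda,\rho)$ before $\tau_n$, and there are at most $n(\ell+1)$ of them.
\end{proof}

\subsection{Geometry of the Galton--Watson tree}
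Fix $\beta\in(1,\mathfrak m)$. In $\T_y$, give conductance $\beta^{-i}$ to each edge which ends at distance $i$ from $y$. Let $\mathcal C(y)$ be the effective conductance from $y$ to infinity. By a theorem of Lyons \cite{Lyo}, see also \cite[Chapters 3 and 5]{LP}, this network is almost surely transient, that is, $\mathcal C(o)>0$.

\begin{lemma}\label{lem:geo}
There are $\kappa_0,\delta\in(0,1)$ such that $\GW$-almost surely, for all large $k$, every path from $o$ to $\cZ_k$ contains at least $\delta k$ sites which have a sibling $y$ with $\mathcal C(y)\ge\kappa_0$. Moreover, $2^{\delta k}\le|\cZ_k|\le k^2\mathfrak m^k$ for all large $k$.
\end{lemma}

\begin{proof}
Let $F(x)$ count such sites on the path to $x$, and let $q:=\GW(\mathcal C(o)<\kappa_0)$. Subtrees of siblings are independent. Hence for $t\in(0,1)$,
\[
E_{\GW}\Big[\sum_{x\in\cZ_k}t^{F(x)}\Big]=\Big(E_{\GW}\Big[\sum_{x\in\cZ_1}t^{F(x)}\Big]\Big)^k\le\Big(t\mathfrak m+\sum_jjp_jq^{j-1}\Big)^k=:\varrho^k .
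\]
As $t,\kappa_0\to0$, we have $\varrho\to p_1<1$. Fix $t$ and $\kappa_0$ with $\varrho<1$. The probability that $F(x)\le\delta k$ for some $x\in\cZ_k$ is at most $(t^{-\delta}\varrho)^k$, which is summable for small $\delta$. Next, a walk which always picks a uniform child hits each site of $\cZ_k$ with probability at most $2^{-\delta k}$, so $|\cZ_k|\ge2^{\delta k}$. The upper bound follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

From now on, the tree has these properties. Since $|\cZ_{H_n}|\ge n$, the lower bound in Theorem \ref{thm:log} follows.

\subsection{An a priori bound for pairs}
For $x\in\T_u$, let $\pi(u,x)$ be the product of $r_{v,v'}/r_v$ over the edges $(v,v')$ of the path from $u$ to $x$. When a particle jumps to a site $v'$, we say that it meets the particles sitting at siblings of $v'$ as \textbf{blockers}. The blockers which it meets below $u$ are distinct, have smaller labels, and have visited $u$.

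\begin{lemma}\label{lem:pair}
Assume {\rm(UE)} and let $i\ne j$. The probability that the $i^{\rm th}$ and the $j^{\rm th}$ visitor of $u$ both reach $x$, each meeting at most $B$ blockers between $u$ and $x$, is at most $e^{2B/\e}\pi(u,x)^2$.
\end{lemma}

\begin{proof}
Give each of the two visitors an initial weight $1$. When it crosses an edge $(v,v')$ of the path and meets $\nu$ blockers, multiply its weight by $r_v/(r_{v,v'}(1+\nu/\e))$. If it leaves the path before $x$, set its weight to $0$.

Suppose that the particle sits at $v$, that $\nu$ siblings of $v'$ are occupied, and that the total rate to the vacant siblings is $R$. By (UE),
\[
r_v\le r_{v,v'}+R+\nu r_{v,v'}/\e\le(r_{v,v'}+R)(1+\nu/\e).
\]
The drift of the weight, divided by the weight, is $r_v/(1+\nu/\e)-r_{v,v'}-R\le0$ if $v'$ is vacant, and $-R$ otherwise. The two weights never jump together, so their product is a supermartingale. On the event in question it reaches at least $e^{-2B/\e}\pi(u,x)^{-2}$.
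\end{proof}

\begin{corollary}\label{cor:end}
Assume {\rm(UE)}. There is a constant $C_*\ge2$ such that for all $k,B\ge0$ and $\ell=\ce{C_*(k+B+\log n)}$, the following holds with probability at least $1-n^{-2}$. If no particle meets more than $B$ blockers below generation $k$, then $H_n\le\ell$. The same is true in the $L$-truncated process if $L\ge\ell$.
\end{corollary}

\begin{proof}
For $u\in\cZ_k$, the numbers $\pi(u,x)$ with $x\in\cZ_\ell\cap\T_u$ sum to $1$. By Lemma \ref{lem:geo}, each is at most $(1+\e)^{k-\delta\ell}$. Lemma \ref{lem:pair} bounds the probability of failure by $n^2e^{2B/\e}|\cZ_k|(1+\e)^{k-\delta\ell}$, which is at most $n^{-2}$ for large $C_*$.
\end{proof}

\subsection{Thinning at forks}
Consider the $L$-truncated process and a path $(x_j)$ with $|x_j|=j$. For a connected set $S$ of sites, let $\partial S$ be the set of directed edges leaving $S$.

\begin{definition}
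Let $\kappa\in(0,1]$, $D\in\mathbb N_0$ and $m\in\mathbb N\cup\{\infty\}$. A \textbf{$(\kappa,D,m)$-fork} in generation $j$ consists of a sibling $y$ of $x_{j+1}$, an edge $\mathsf e=(x_i,x_{i+1})$ with $j\le i\le j+D$, and a function $w:\T_y\to[0,1]$ which is non-increasing along edges. We require $r_{x_j,y}\ge\kappa r_{x_j,x_{j+1}}$ and
\begin{equation}\label{eq:fork}
\sum_{(v,v')\in\partial S}r_{v,v'}\big(w(v)-w(v')\big)\ge\kappa r_{\mathsf e}
\end{equation}
for every connected set $S\subset\T_y$ which contains $y$, has at most $m$ sites, and lies in the generations before $L$.
\end{definition}

For an interval $I$ of labels, let $I^+$ consist of the labels up to $\max I$ which are not yet absorbed when the first particle of $I$ enters. For $I=\{1,\dots,n\}$, we have $I^+=I$.

\begin{lemma}\label{lem:thin}
Let $u,v$ be sites of the path with $|u|<|v|<L$. Suppose that there are $f$ $(\kappa,D,m)$-forks whose ranges $[j,j+D]$ are disjoint subsets of $[|u|,|v|)$. Then for every interval $I$ and $z>0$, with probability at least $1-e^{-z}$, either $N_u(I^+)>m$ or
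\begin{equation}\label{eq:thin}
N_v(I)\le\frac{(8/\kappa+D)N_u(I^+)+4z/\kappa}{f}.
\end{equation}
\end{lemma}

\begin{proof}
Discard the labels above $\max I$, and let $\sigma$ be the entrance time of the first particle of $I$. Fix a fork, and let $\Phi_t$ be the sum of $w$ over the occupied sites of $\T_y$ at time $t$. During $(\sigma,t]$, let
\begin{itemize}
\item $M_t$ count the jumps into $y$;
\item $U_t$ count the jumps from $x_j$ to $x_{j+1}$ while $y$ is vacant;
\item $A_t$ count the jumps across $\mathsf e$ while $y$ is occupied.
\end{itemize}
Set $X_t:=\Phi_t-\Phi_\sigma+\frac\kappa4(U_t+A_t)-2M_t$. We bound the drift of $e^{X_t}$, divided by $e^{X_t}$, using $e^{\kappa/4}-1\le\kappa/2$ and $1-e^{-h}\ge h/2$ for $h\in[0,1]$. Jumps inside $\T_y$ never increase $X$.

Suppose that $y$ is occupied, and let $S$ be its occupied cluster in $\T_y$. A jump is possible along every edge of $\partial S$. If $|S|\le m$, then \eqref{eq:fork} bounds the drift by
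\[
(e^{\kappa/4}-1)r_{\mathsf e}-\tfrac12\kappa r_{\mathsf e}\le0 .
\]
If $y$ is vacant and $x_j$ is occupied, a jump into $y$ lowers $X$ by at least $1$. The drift is then at most
\[
(e^{\kappa/4}-1)r_{x_j,x_{j+1}}-(1-e^{-1})r_{x_j,y}\le0 .
\]
If both sites are vacant, $X$ cannot increase.

No jump changes $X$ for two different forks. Hence the product of $e^{X_t}$ over the forks, stopped when some $\T_y$ has more than $m$ occupied sites, is a supermartingale. It stays below $e^z$ with probability at least $1-e^{-z}$. On this event, if $N_u(I^+)\le m$, we get
\begin{equation}\label{eq:sumforks}
\frac\kappa4\sum(U_\infty+A_\infty)\le z+\sum(\Phi_\sigma+2M_\infty)\le z+2\sum N_y(I^+),
\end{equation}
where the sums run over the forks.

Now take a particle of $I$ which reaches $v$ and is counted neither by $U$ nor by $A$ at a given fork. It entered $x_{j+1}$ during the stay of some particle at $y$, and it was on one of $x_{j+1},\dots,x_i$ when that stay ended. Each stay accounts for at most $D$ such particles. Thus $N_v(I)\le U_\infty+A_\infty+DN_y(I^+)$ for every fork. The trees $\T_y$ are disjoint, so $\sum N_y(I^+)\le N_u(I^+)$. Summing over the forks and using \eqref{eq:sumforks} gives \eqref{eq:thin}.
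\end{proof}

\begin{lemma}\label{lem:forks}
Let $k'\le k<L$ with $k$ large. Every path from $o$ to $\cZ_k$ has $(\kappa_0/K_L,0,\infty)$-forks in at least $\delta k-k'-\log_\beta(s_{k'}/s_L)$ of the generations $0,\dots,k-1$.
\end{lemma}

\begin{proof}
Call $j\in[k',L]$ steep if $s_{j+i}<s_j\beta^{-i}$ for some $1\le i\le L-j$. Take the first steep $j$, remove the interval $[j,j+i)$, and repeat from $j+i$. This removes all steep generations. Since $(s_\ell)$ is non-increasing, the removed length is at most $\log_\beta(s_{k'}/s_L)$.

By Lemma \ref{lem:geo}, it remains to find a fork when $j\ge k'$ is not steep and $x_{j+1}$ has a sibling $y$ with $\mathcal C(y)\ge\kappa_0$. Let $w$ be the voltage in the network on $\T_y$, with value $1$ at $y$ and grounded at infinity. It is non-increasing along edges, and the current through $\partial S$ equals $\mathcal C(y)$. Each edge of $\partial S$ has rate at least $s_j$ times its conductance. So the left-hand side of \eqref{eq:fork} is at least $\kappa_0s_j$. Both requirements now follow from $r_{x_j,y}\ge s_j\ge r_{x_j,x_{j+1}}/K_L$.
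\end{proof}

\section{Logarithmic disentanglement}\label{sec:log}

We first give a bound for arbitrary elliptic rates, which takes care of fast decay. We then treat (BI) and (SI) separately.

\subsection{A bound for general rates}
The next proposition follows the strategy of \cite[Section 2.4]{GGS}, but needs no lower bound on the rates. Let $\ell_n:=\min\{\ell:|\cZ_\ell|>n\}$, which is $O(\log n)$ by Lemma \ref{lem:geo}, and set
\[
D_n:=\inf\{\ell\ge\log n:\ r_\ell^{\max}\,n\log n\le\ell\,s_{\ell_n}\}.
\]

\begin{proposition}\label{pro:general}
Under {\rm(UE)}, $\PT(H_n>C\min(n,D_n))=O(n^{-2})$ for some $C$.
\end{proposition}

\begin{proof}
Corollary \ref{cor:end} with $k=0$ and $B=n$ gives the bound $Cn$. Suppose now that $D_n<n$. Some site of $\cZ_{\ell_n}$ is always vacant. By Lemma \ref{lem:time}(b), $\tau_n\le t:=C'n\log n/s_{\ell_n}$ with probability at least $1-e^{-cn}$. Until time $t$, an edge leaving $\cZ_{D_n}$ rings a Poisson number of times with mean at most $C'D_n$. There are $e^{O(D_n)}$ such edges. For large $C''$, none of them rings more than $C''D_n$ times, with probability at least $1-e^{-2D_n}\ge1-n^{-2}$.

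At time $t$, each visitor of a site $x\in\cZ_{D_n+1}$ has either entered $x$ or sits at an ancestor of $x$. Hence $N_x\le(C''+1)D_n+1$, and Corollary \ref{cor:end} applies.
\end{proof}

\subsection{Bounded inhomogeneity}

\begin{proof}[Proof of Theorem \ref{thm:log} under {\rm(BI)}]
Let $K:=\sup_\ell K_\ell$, $f:=\ce{16K/\kappa_0}$ and $h:=\ce{\log_2n}$. Choose first $k=O(\log n)$ and then $z=O(\log n)$ such that
\[
\delta k\ge\ell_n+2\log_\beta n+fh,\qquad h|\cZ_k|e^{-z}\le n^{-1},
\]
and set $L:=\ce{C_*(k+z+\log n)}$. If $s_L<n^{-2}s_{\ell_n}$, then $r_L^{\max}\le Ks_L$ gives $D_n\le L$, and Proposition \ref{pro:general} applies.

Otherwise, Lemma \ref{lem:forks} with $k'=\ell_n$ gives $fh$ forks on every path to $\cZ_k$. Cut each path into $h$ pieces with at least $f$ forks each. By Lemma \ref{lem:thin}, whp in the $L$-truncated process, $N_v\le N_u/2+z/4$ holds for the endpoints $u,v$ of every piece. Hence $N_x\le1+z/2\le z$ for all $x\in\cZ_k$. Corollary \ref{cor:end} with $B=z$ shows that $H_n\le L$ whp.
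\end{proof}

\subsection{Sublinear inhomogeneity}
Here we apply Lemma \ref{lem:thin} to short intervals of labels. Fix $A\ge2C_*$ and $\eta\in(0,1/2)$, and set
\begin{equation}\label{eq:par}
L:=\ce{A\log n},\qquad k:=\ce{\eta\log n},\qquad W:=\ce{L^3/s_L}.
\end{equation}

\begin{proposition}\label{pro:sparse}
Assume {\rm(SI)}. There are integers $B=o(\log n)$ such that whp in the $L$-truncated process,
\begin{enumerate}
\item[(a)] each particle $i$ is absorbed before particle $i+W$ enters;
\item[(b)] $N_u(I)\le B$ for all $u\in\cZ_k$ and all intervals $I$ of at most $LW$ labels.
\end{enumerate}
\end{proposition}

\begin{proof}
Sinks are vacant, so Lemma \ref{lem:time}(a) always applies with $\ell=L$. With probability $1-e^{-cL^2}$, a given particle is absorbed within time $2L^2/s_L$ of its entrance, and the reservoir rings fewer than $W$ times in this period. This proves (a).

For (b), let $\kappa:=\kappa_0/K_L$, $f:=\ce{16/\kappa}$ and $h:=\ce{\log_2(2LW)}$. By (SI), both $fh$ and $\log(s_0/s_L)$ are $o(\log n)$. Using Lemma \ref{lem:forks} with $k'=0$, we cut the path to $u$ at sites $o=u_0,u_1,\dots,u_{h+1}=u$. The first $h$ pieces have at least $f$ forks each, and the last one has at least $\delta k/2$ forks.

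Fix $i\le n$, and let $I_j$ be the set of labels in $(i-(L+h+1-j)W,i]$. Then $|I_0|\le2LW$, and $I_j^+\subset I_{j-1}$ on the event (a). Apply Lemma \ref{lem:thin} to the $j^{\rm th}$ piece and $I_j$. We take $z=C\log n$, with $C$ large enough for a union bound over $u$, $i$ and $j$. Whp,
\[
N_{u_j}(I_j)\le\tfrac12N_{u_{j-1}}(I_{j-1})+z/4\qquad\text{for }1\le j\le h .
\]
Thus $N_{u_h}(I_h)\le z$, and the last piece gives
\[
N_u(I_{h+1})\le\frac{24z}{\kappa\delta k}=O(K_L)=o(\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log} under {\rm(SI)}]
By (a), the blockers of particle $i$ have labels in $(i-W,i)$. By (b), it meets at most $B$ of them below generation $k$. Since $k+B\le\log n$, Corollary \ref{cor:end} gives $H_n\le L$ whp.
\end{proof}

\section{The constant for slowly decaying rates}\label{sec:const}

Throughout this section $\e=1$. A \textbf{walk} moves to a uniformly chosen child in each step, so it goes from $u$ to $x$ with probability $\pi(u,x)$. We have
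\begin{equation}\label{eq:moment}
E_{\GW}\Big[\sum_{x\in\cZ_\ell}\pi(o,x)^\theta\Big]=\psi(\theta)^\ell .
\end{equation}
The values $-\log\pi(o,x)$ form a branching random walk. Let $\Lambda(t):=\inf_{\theta\ge0}(\theta t+\log\psi(\theta))$. Biggins' theorem \cite{Big} states that if $\Lambda(t)>0$, then almost surely
\begin{equation}\label{eq:biggins}
\big|\{x\in\cZ_\ell:\pi(o,x)\ge e^{-t\ell}\}\big|=e^{\Lambda(t)\ell+o(\ell)} .
\end{equation}

\begin{lemma}\label{lem:walks}
Let $t_0>1/c_{\GW}$. Averaged over the tree, the probability that two out of $\ce{e^{t_0\ell}}$ independent walks from $o$ visit the same site of $\cZ_\ell$ tends to $1$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The convex function $\theta t_0+\log\psi(\theta)$ is positive on $[0,2]$. We claim that $\Lambda(t)>2(t-t_0)$ for some $t\ge t_0$. If the minimum over $[0,2]$ is attained at some $\theta<2$, it is the minimum over $[0,\infty)$, and $t=t_0$ works. Otherwise $t:=-(\log\psi)'(2)\ge t_0$ satisfies $\Lambda(t)=2t+\log\psi(2)>2(t-t_0)$.

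It suffices to use a Poisson number of walks with mean $e^{t_0\ell}/2$. Given the tree, the sites counted in \eqref{eq:biggins} then receive at least two walks independently, each with probability at least $ce^{-2(t-t_0)\ell}$. The sum of these probabilities tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Let $n$ run through the powers of two. Use \eqref{eq:par} with $A\ge\max(2C_*,c_{\GW}+1)$ and small $\eta$. Since $H_n\le L$ whp in the truncated process, we may work with that process, on the event of Proposition \ref{pro:sparse}.

\emph{Upper bound.} Let $c\in(c_{\GW},A)$ and $\ell:=\ce{c\log n}$. Choose $\theta\in(1,2]$ with $\theta+c\log\psi(\theta)<0$. Write $u_x$ for the ancestor of $x$ in $\cZ_k$. Each particle meets at most $B$ blockers below generation $k$. By Lemma \ref{lem:pair}, the probability that this holds and $H_n>\ell$ is at most
\[
\sum_{x\in\cZ_\ell}\min\big(1,(ne^B\pi(u_x,x))^2\big)\le(ne^B)^\theta\sum_{x\in\cZ_\ell}\pi(u_x,x)^\theta .
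\]
By \eqref{eq:moment} and the Borel--Cantelli lemma, the last sum is almost surely eventually at most $n^\eta\mathfrak m^k\psi(\theta)^{\ell-k}$. Since $e^B=n^{o(1)}$, we obtain a negative power of $n$ when $\eta$ is small.

\emph{Lower bound.} Call a visitor of $u\in\cZ_k$ \emph{fresh} if all earlier visitors of $u$ are absorbed when it arrives. A fresh visitor is never obstructed in $\T_u$, and it is absorbed before the next fresh visitor arrives. By the strong Markov property, the trajectories of the fresh visitors of $u$ form the initial part of a sequence of independent walks from $u$.

If a visitor is not fresh, its label differs by less than $W$ from that of the previous visitor, by (a). By (b), there cannot be $B$ such visitors in a row. Some $u\in\cZ_k$ has $N_u\ge n/|\cZ_k|$, and hence at least $n^{1-C\eta}$ fresh visitors. Here and below, $C$ does not depend on $\eta$.

Let $0<c<c_{\GW}$ and $t_0\in(1/c_{\GW},1/c)$, and put $\ell:=\ce{c\log n}$ and $N:=\ce{e^{t_0\ell}}$. Call a site $v$ \emph{sticky} if, with probability at least $1/2$, two out of $N$ walks from $v$ share a site $\ell$ generations below $v$. By Lemma \ref{lem:walks}, the root is sticky with $\GW$-probability at least $3/4$.

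Fix an integer $R$ with $\mathfrak m\psi(2)^R<1$. Let $X_u$ be the sum of $\pi(u,v)$ over the sticky sites $v\in\T_u\cap\cZ_{(R+1)k}$. Given the first $(R+1)k$ generations, $X_u$ has mean at least $3/4$ and variance at most $\sum_v\pi(u,v)^2$. By Chebyshev's inequality and \eqref{eq:moment},
\[
\GW(X_u<1/2\text{ for some }u\in\cZ_k)\le16\big(\mathfrak m\psi(2)^R\big)^k,
\]
which is summable along the powers of two. So eventually every $u\in\cZ_k$ has a sticky descendant $v\in\cZ_{(R+1)k}$ with $\pi(u,v)\ge(2|\cZ_{(R+1)k}|)^{-1}\ge n^{-C\eta}$.

Choose $\eta$ so small that $(R+1)\eta<1$ and $1-2C\eta>ct_0+\eta$. Out of $n^{1-C\eta}$ walks from $u$, at least $N\ce{n^\eta}$ pass through $v$, except with probability $e^{-n^\eta}$. Split them into groups of size $N$. Two of them share a site $\ell$ generations below $v$, except with probability $2^{-n^\eta}$. A union bound over $u\in\cZ_k$ shows that $H_n>\ell$ whp.
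\end{proof}

\section{Disentanglement on regular trees}\label{sec:reg}

We show that the particles spread evenly until generation $\log_bn$, solve the problem for two particles, and then combine the two. In this section, we set $L:=\ce{3\log_bn}$ and
\[
k_0:=\ce{\log_bn}+1,\quad m:=\ce{\log^5n},\quad J:=\ce{\log_b(m+1)},\quad B:=\fl{\log^{1/3}n}.
\]
Further, let $f:=\ce{\log^{3/4}n}$ and $k_1:=k_0+7f(J+1)=\log_bn+o(\log n)$.

\subsection{Equidistribution of the particles}
Let $\sigma_x$ be the arrival time of the second visitor of $x$. For $|x|\ge k_1$, let $E_x$ be the event that $\sigma_x<\infty$ and that the ancestor of $x$ in $\cZ_{k_1}$ has had at most $B$ visitors by time $\sigma_x$. For $k_1\le\ell\le L$, Lemma \ref{lem:pair} gives in both processes
\begin{equation}\label{eq:Ex}
\sum_{x\in\cZ_\ell}\PT(E_x)\le B^2e^{2B}b^{2k_1-\ell}=n^{2+o(1)}b^{-\ell}.
\end{equation}

\begin{proposition}\label{pro:equi}
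For any sequence $(r_\ell)$, whp,
\begin{enumerate}
\item[(a)] $N_x=(1+o(1))nb^{-|x|}+O(\log^4n)$, uniformly over $|x|\le k_0$;
\item[(b)] $N_u\le B$ for all $u\in\cZ_{k_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat the $L$-truncated process, since (b) and \eqref{eq:Ex} imply $H_n\le L$ whp. Let the state $\xi$ record the numbers of particles in the reservoir and at all sites, including the sinks. A ring acts on $\xi$ by a map which preserves the coordinatewise order and the total mass. Comparing two states with their coordinatewise maximum shows that it does not increase their $\ell^1$-distance; cf.\ \cite{CT}.

Let $y$ be a child of $x$ and $\Delta:=N_y-N_x/b$. This is a linear function of the final state with coefficients in $[-1,1]$. Condition on all clocks except those on the edges of $\T_x$. Let $h_t(\xi)$ be the conditional expectation of $\Delta$ when the process is restarted from $\xi$ at time $t$. The martingale $h_t(\xi_t)$ starts at $0$ by symmetry and ends at $\Delta$. It jumps only when a particle crosses an edge $\mathsf e$ of $\T_x$, and then by an amount $d_{\mathsf e}=d_{\mathsf e}(t,\xi_{t-})\in[-2,2]$. Between these jumps its derivative is $-\sum r_{\mathsf e}d_{\mathsf e}$, summed over the edges of $\T_x$ on which a jump is possible.

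We use an exponential bound as in \cite{Fre}. Let $Q_t$ count the jumps in $\T_x$ until time $t$, and let $|\gamma|\le1/4$. The drift of $\exp(\gamma h_t(\xi_t)-4\gamma^2Q_t)$, divided by its value, is
\[
\sum r_{\mathsf e}\big(e^{\gamma d_{\mathsf e}-4\gamma^2}-1-\gamma d_{\mathsf e}\big)\le0,
\]
because $e^{v-v^2}\le1+v$ for $|v|\le1/2$. Since $Q_\infty\le LN_x$, the expectation of $\exp(\gamma\Delta-4\gamma^2LN_x)$ is at most $1$. Take $\gamma=\pm\log^{-3}n$. By Markov's inequality, whp for all $O(n)$ edges $(x,y)$ with $|y|\le k_0$,
\[
|N_y-N_x/b|\le4LN_x\log^{-3}n+2\log^4n .
\]
Iterating from the root gives (a). In particular, $N_x\le m$ on $\cZ_{k_0}$.

For (b), we claim that every path has a $(1/J,J,m)$-fork in each generation $j<k_1$. Take any sibling $y$ of $x_{j+1}$, let $\mathsf e$ be the slowest of the admissible edges, and set $w(v):=(1-(|v|-|y|)/J)_+$. As $b^J>m$, the set $\partial S$ contains an edge ending within distance $J$ of $y$. This edge contributes at least $r_{\mathsf e}/J$ to \eqref{eq:fork}, which proves the claim.

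Cut each path from $\cZ_{k_0}$ to $\cZ_{k_1}$ into seven pieces of length $f(J+1)$. By Lemma \ref{lem:thin} with $z=4\log n$, whp $N_v\le9J(N_u+z)/f$ for the endpoints of all pieces. As $J=O(\log\log n)$, seven steps reduce $m$ to $(\log n)^{1/4+o(1)}\le B$.
\end{proof}

Theorem \ref{thm:reg}(i) follows from (b) and \eqref{eq:Ex}.

\subsection{Two particles}
From now on, $r_\ell/r_{\ell+1}\to a\in(1,\infty)$. Then $s_\ell=r_\ell=a^{-\ell+o(\ell)}$ for large $\ell$.

We first check that $\zeta_*$ is well defined. Let $\zeta\in[1,Z]$, with $a$ bounded away from $1$. For all large $g$, the map $t\mapsto\zeta/(1+a^{-g}-a^{-g}t)$ sends $[0,2Z]$ to itself with Lipschitz constant at most $1/2$. By restricting the height of the chain, we see that $G_g$ is the limit of compositions of these maps applied to $0$. So for large $g$, it is at most $2Z$ and continuous in $(a,\zeta)$. By \eqref{eq:cf}, $G_2$ is then continuous in $(a,\zeta)$ with values in $[1,\infty]$. It increases strictly in $\zeta$ while finite, and satisfies $G_2(1)=1$ and $G_2(\zeta)\ge\zeta$. Hence $\zeta_*>1$ exists and is unique.

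\begin{lemma}\label{lem:two}
Let $1<\zeta_-<\zeta_*<\zeta_+$. There are $c>0$ and $C>1$ such that the following holds for all large $|u|$. Suppose that at time $\sigma_u$ the first visitor of $u$ is $g$ generations below $u$. Given the past, the probability that the first two visitors of $u$ share a site $j$ generations below $u$ lies between
\[
c\,b^{-j}\zeta_+^{-(j-g)_+}\qquad\text{and}\qquad C^g(b\zeta_-)^{-j}.
\]
\end{lemma}

\begin{proof}
No other particle affects these two. Suppose that the second one is in generation $i$ on the trajectory of the first, and that the gap between them is $g$. The gap increases at rate $br_{i+g}$. The second particle leaves the trajectory at rate $(b-1)r_i$. If $g\ge2$, it takes a \emph{step} along the trajectory at rate $r_i$.

For the upper bound, continuity gives an $a'\in(1,a)$ such that $G_2(\zeta_-)\le1+a'(b-1)/b$, where the $G_g$ are now computed with $a'$. Put $\phi(1):=1$ and $\phi(g):=G_2(\zeta_-)\cdots G_g(\zeta_-)$. Then $\phi$ is increasing and $\phi(g)\le C^g$. With $q:=1/a'$, we have $bq(\phi(2)-\phi(1))\le(b-1)\phi(1)$, and \eqref{eq:cf} gives
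\[
bq^g\big(\phi(g+1)-\phi(g)\big)+b\zeta_-\phi(g-1)-b\phi(g)=0\qquad\text{for }g\ge2 .
\]
For large $i$, we have $r_{i+g}\le q^gr_i$. Hence $(b\zeta_-)^{\#\text{steps}}\phi(\text{gap})$, set to $0$ when the particles separate, is a supermartingale. As $\phi\ge1$, the upper bound follows.

For the lower bound, consider the excursions $\omega$ of the gap from $1$ to $1$ without separation. Let $|\omega|\ge1$ be the number of steps in $\omega$, and let $P(\omega)$ be the limit of its probability as the starting generation tends to infinity. Then
\[
\sum_\omega P(\omega)(b\zeta_+)^{|\omega|}=\frac{G_2(\zeta_+)}{1+a(b-1)/b}>1 .
\]
The sum exceeds $1$ already over a finite set $\Omega$ of excursions. This remains true with the actual probabilities in all large generations. Decompose according to the first excursion. By induction on $j$, the probability of at least $j$ steps from gap $1$ is at least $(b\zeta_+)^{-j-\max_\Omega|\omega|}$.

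From gap $g$, the second particle takes $j':=\min(j,g-1)$ steps before the first one moves with probability at least $b^{-j'}\prod_{h\ge2}(1+q^h)^{-1}$. Combining the two estimates gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}(ii)}
Put $\ell_*:=\log_\alpha n$. The right-hand side of \eqref{eq:reglimit}, multiplied by $\log n$, is the solution $\ell$ of
\begin{equation}\label{eq:crit}
b^{\ell}\zeta_*^{(\ell-\ell_*)_+}=n^2 .
\end{equation}

As long as no site of $\cZ_{k_0}$ has had more than $m$ visitors, every site in a generation $j\ge k_0$ has a vacant descendant in $\cZ_{j+J}$. By Proposition \ref{pro:equi} and Lemma \ref{lem:time}(a), whp for all $k_0\le j\le L$,
\begin{equation}\label{eq:travel}
\text{each particle reaches $\cZ_j$ within time $s_{j+J}^{-1}\log^3n$ of its entrance.}
\end{equation}

\begin{proof}[Proof of the upper bound]
By part (i), we may assume that $a>\sqrt b$. We first show that the gaps are small beyond generation $\ell_*$.

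Let $S$ be the occupied cluster of the root. It misses at least half of $\cZ_{k_0}$. If $S\neq\emptyset$, then $\sum b^{-|v'|}\ge1/2$, where we sum over $(v,v')\in\partial S$ with $|v'|\le k_0$. So Lemma \ref{lem:time}(b) applies with $\rho=\frac12\min_{j<k_0}b^{j+1}r_j$. Whp, $\tau_n\le t_n$ for a deterministic
\[
t_n=n^{o(1)}\max(n,a^{\log_bn})=n^{o(1)}a^{\ell_*}.
\]
Let $k_2$ be the first generation with $k_2\ge k_1$ and $s_{k_2}^{-1}\ge t_n$. Then $k_2=\ell_*+o(\log n)$. By \eqref{eq:travel}, for $k_2\le j\le L$ all particles reach $\cZ_j$ by time $t(j):=2s_{j+J}^{-1}\log^3n$.

Let $g:=2\ce{\log^{0.6}n}$. A particle which is beyond generation $j+g$ at time $t(j)$ has spent at most $t(j)$ in each generation $i\in[j+g/2,j+g]$. Each of these events has conditional probability at most $br_it(j)\le a^{-g/4}$. Their intersection has probability at most $a^{-g^2/8}$, which is smaller than any power of $n$. Hence whp, for all $v$ with $k_2\le|v|\le L$ and $\sigma_v<\infty$, the gap at time $\sigma_v$ is at most $g$.

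Suppose that this event and the event of Proposition \ref{pro:equi} hold, and that $H_n>\ell$ for some $\ell\in[k_2,L]$. Take a path from some $x\in\cZ_{k_2}$ to a site of $\cZ_\ell$ with at least two visitors. Then $E_x$ occurs. The path splits into at most $B$ segments $[v_i,v_i']$ on which the number of visitors is constant. In particular, the first two visitors of $v_i$ both reach $v_i'$.

Record the lengths of the segments and, for each $i$, which child of $v_i'$ is $v_{i+1}$. There are at most $(2bL)^B$ records. Given $x$ and a record, $v_i'$ must be the site of the prescribed generation which the first two visitors of $v_i$ share. So $v_{i+1}$ is known at time $\sigma_{v_i'}<\sigma_{v_{i+1}}$, and we can apply Lemma \ref{lem:two} successively at the times $\sigma_{v_1},\sigma_{v_2},\dots$ Since $gB=o(\log n)$, \eqref{eq:Ex} bounds the total probability by
\[
(2bL)^BC^{gB}(b\zeta_-)^{-(\ell-k_2-B)}\sum_{x\in\cZ_{k_2}}\PT(E_x)\le n^{2+o(1)}b^{-\ell}\zeta_-^{-(\ell-\ell_*)} .
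\]
Comparing with \eqref{eq:crit} and letting $\zeta_-\uparrow\zeta_*$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
For small $\eta>0$, set
\[
k:=\fl{(1-\eta)\log_bn},\qquad n_1:=\fl{n^{1-3\eta}},\qquad\ell':=\fl{(1-4\eta)\ell_*}.
\]
By Proposition \ref{pro:equi}(a), whp every $u\in\cZ_k$ has at least two visitors. Call $u$ \emph{good} if its first visitor has reached generation $\ell'$ by time $\sigma_u$. We claim that whp at least $n_1/2$ sites are good. For $a\ge b$ this is clear, since $\ell'\le k$.

For $a<b$, apply Proposition \ref{pro:equi}(b) and \eqref{eq:Ex} with $2n_1$ in place of $n$. Whp at most $n_1n^{-\eta}$ sites of $\cZ_k$ are visited by two or more of the first $2n_1$ particles, and each by at most $B$ of them. So at least $n_1/2$ sites have a first visitor with label at most $n_1$ and a second visitor with label above $2n_1$. Whp, a time of at least $n_1/(2\lambda)$ passes between the entrances of the particles $n_1$ and $2n_1$. By \eqref{eq:travel}, the time needed to reach generation $\ell'$ is at most $n^{o(1)}a^{\max(\ell',k_0)}$. As $a\le\alpha$ and $a<b$, this is at most $n^{1-4\eta+o(1)}$ for small $\eta$. The claim follows.

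Let $\ell>k$. For $t\ge\sigma_u$, let $Y_u(t)$ be the conditional probability that the first two visitors of $u$ visit different sites of $\cZ_\ell$. This is a function of their positions at time $t$. By Lemma \ref{lem:two}, every good $u$ satisfies
\[
0<Y_u(\sigma_u)\le1-p_n,\qquad\text{where }p_n:=c\,b^{k-\ell}\zeta_+^{-(\ell-\ell')_+}.
\]
Different pairs never jump together. Hence the product of $Y_u(t)/Y_u(\sigma_u)$ over all $u\in\cZ_k$ with $\sigma_u\le t$ is a martingale of mean $1$. If $H_n\le\ell$ and at least $n_1/2$ sites are good, its limit is at least $e^{n_1p_n/2}$. This event therefore has probability at most $e^{-n_1p_n/2}$. Finally,
\[
n_1p_n\ge n^{2-O(\eta)}b^{-\ell}\zeta_+^{-(\ell-\ell_*)_+}.
\]
We compare with \eqref{eq:crit}, and let $\eta\downarrow0$ and $\zeta_+\downarrow\zeta_*$.
\end{proof}

\section{Linear entanglement}\label{sec:linear}

In the following construction, the particles which leave a fast ray stay next to it for a long time, and hold their successors on the ray.

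\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix a ray $o=x_0,x_1,\dots$ Let $r_{x,y}:=1$ if $x$ lies on the ray, and $r_{x,y}:=\kappa(|x|+1)^{-p}$ otherwise. A \emph{side site} is a child of some $x_j$ which is not on the ray. Put $\lambda':=\min(\lambda,1)$ and $t:=8n/\lambda'$. The edges leaving side sites have total rate $b(b-1)\kappa\sum_{j\ge2}j^{-p}$. Choose $\kappa\le1$ such that this is at most $\lambda'/32$. With probability at least $1-e^{-cn}$, these edges ring at most $n/2$ times in total until time $t$.

Next, run the TASEP on the ray alone, with the same clocks and an unlimited reservoir. On the tree, jumps to side sites only remove particles from the ray. So the configuration on the ray is dominated by that of the one-dimensional process, and a particle enters the tree whenever one enters the latter.

In the one-dimensional process, the time $T(i,j)$ at which particle $i$ enters $x_j$ satisfies the last passage recursion
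\[
T(i,j)=\max\big(T(i,j-1),T(i-1,j+1)\big)+\omega_{i,j},
\]
with $T(0,\cdot)=T(\cdot,-1)=0$ and independent exponential variables $\omega_{i,j}$ of rate at least $\lambda'$. Thus $T(n,0)$ is the maximum of at most $4^n$ sums of $2n-1$ such variables. Since $E[e^{\lambda'\omega_{i,j}/2}]\le2$, we obtain $\PT(\tau_n>t)\le(16e^{-4})^n$.

Let $\ell:=\fl{n/(4b)}$ and consider the first $n$ particles at time $t\ge\tau_n$. At most $b\ell$ of them sit at $x_0,\dots,x_{\ell-1}$ or at side sites attached to these. At most $n/2$ have left a side site. The remaining ones, at least $n/4$ in number, have all visited $x_\ell$. Hence $H_n>\ell$.
\end{proof}

\section{Open problems}\label{sec:open}

Condition (BI) excludes rates which increase by large factors from one generation to a later one. Theorem \ref{thm:reg}(i) allows this, but its proof uses exact symmetry.

\begin{question}
Does $\sup_\ell r^{\max}_\ell/r^{\min}_\ell<\infty$ imply $H_n=O(\log n)$ on every Galton--Watson tree?
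\end{question}

We have also not settled the critical exponent, nor the constant for fast decay on random trees.

\begin{question}
How large can $H_n$ be under (UE) and \eqref{eq:poly} with $p=1$?
\end{question}

\begin{question}
For $r_{x,y}=a^{-|x|}$ with $a>1$ on a general Galton--Watson tree, does $H_n/\log n$ converge, and for which $a$ is the limit $c_{\GW}$?
\end{question}

\end{document}
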